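\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
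\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\hcL}{\widehat{\mathcal{L}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Hyperbolic potentials with singularities]{Equilibrium states of interval maps for hyperbolic potentials with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider topologically exact interval maps with H\"older continuous derivative, and potentials $\varphi - t \log |Df|$ with $\varphi$ H\"older continuous.
If $t \ge 0$, or if the critical set is finite, we give a necessary and sufficient condition for having at once a spectral gap, a unique and exponentially mixing equilibrium state of positive entropy, and a real analytic pressure: The potential must be hyperbolic, and $\log |Df|$ must be uniformly integrable along measures that nearly attain the pressure.
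It follows that, at a potential having an equilibrium state of positive entropy, the pressure is either real analytic or not differentiable.
In every finite class of smoothness hyperbolicity alone is not enough, even with a single critical point in the Julia set, and we find the sharp pressure gap that suffices.
\end{abstract}

\maketitle

\section{Introduction}
Let $f$ be an interval map whose derivative is H\"older continuous.
We are interested in the equilibrium states of~$f$ for potentials of the form
\begin{equation}
\label{e:potential}
\Phi = \varphi - t \log |Df|,
\end{equation}
where $\varphi$ is H\"older continuous and $t$ is a real number.
Such a potential is \emph{hyperbolic} if its pressure is strictly larger than the supremum of its integrals with respect to invariant probability measures.
For $t = 0$ and a topologically exact map with finitely many critical points, Li and Rivera-Letelier proved in~\cite[Theorem~B]{LiRiv14} that hyperbolicity implies a spectral gap for the transfer operator, a unique and exponentially mixing equilibrium state, and the real analyticity of the pressure.
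Their proof relies on a theorem of Keller~\cite{Kel85}, and it needs no control of distortion.
For $t < 0$ the potential is still bounded from above, see~\cite{Zha15} for this case.

For $t > 0$ the potential is equal to $+\infty$ at the critical points, and the results we know of depend on a Koebe principle.
Following~\cite{BruTod09,IomTod10}, Przytycki and Rivera-Letelier treated every hyperbolic potential $-t \log|Df|$ of a $C^3$ map with non-flat critical points and hyperbolic repelling cycles~\cite[Theorem~A]{PrzRiv19}.
Dobbs and Todd treated piecewise monotone maps with non-positive Schwarzian derivative~\cite{DobTod23}.
Maps with infinitely many critical points have been studied mostly for the zero potential, see~\cite{Buz97,BuzRue06,Bur14}.
For $C^\infty$ maps, Delplanque and Li recently proved exponential mixing for this potential and for small perturbations of it~\cite{DelLi26}.

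In view of these results, one could expect the theorem of Li and Rivera-Letelier to hold for every hyperbolic potential~\eqref{e:potential}.
We show that this is false, and we identify the missing hypothesis.
The resulting condition is necessary and sufficient for all the maps considered in~\cite{LiRiv14} and all~$t$, and also for maps with an arbitrary critical set when $t \ge 0$.

The maps and the potentials are described in~\S\ref{ss:maps} and~\S\ref{ss:potentials}, and the results are stated in~\S\ref{ss:results}.

\subsection{Interval maps}
\label{ss:maps}
Let $I$ be a compact interval.
Given $r > 1$, write $r = n + \alpha$ with $n$ an integer and $\alpha$ in $(0,1]$.
We say $f : I \to I$ is \emph{of class~$C^r$} if $D^n f$ exists and is H\"older continuous of exponent~$\alpha$.
For an integer~$r$ this is slightly weaker than the usual meaning.
Denote by $\Crit(f)$ the set of zeros of~$Df$, and put
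$$ \Lambda(f) := \lim_{n \to +\infty} \frac{1}{n} \log \sup_I |Df^n|. $$
The \emph{Julia set} $J(f)$ is the set of points having no neighborhood on which the iterates of~$f$ form a normal family.

\begin{defi}
For $r$ in $(1, +\infty]$, let $\sE^r$ be the collection of maps $f : I \to I$ of class~$C^r$ such that $J(f)$ has at least two points, $f^{-1}(J(f)) = J(f)$, and $f$ is topologically exact on~$J(f)$.
The last condition means that each nonempty open subset of~$J(f)$ is mapped onto~$J(f)$ by some iterate.
Put $\sE := \bigcup_{r > 1} \sE^r$.
\end{defi}

The maps of~\cite[Theorem~B]{LiRiv14} are those in~$\sE$ whose critical set is finite.
An isolated critical point is \emph{regular} if, on each side of it, $\log |Df|$ is locally the sum of a monotone function and a H\"older continuous one.
Non-flat critical points are regular, and so are the flat ones on each side of which $|Df|$ is monotone.

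\subsection{Potentials}
\label{ss:potentials}
Let $f$ be in~$\sE$ and $p \ge 1$.
For a function~$u$ defined on a subset~$A$ of~$\R$, let $\Var_p(u, A)$ be the supremum of $( \sum_i |u(x_i) - u(x_{i-1})|^p )^{1/p}$ over all finite increasing sequences in~$A$.
Let $\BV_p$ be the Banach algebra of functions $u : J(f) \to \C$ for which
$$ \| u \| := \sup |u| + \Var_p(u, J(f)) $$
is finite.
It contains the H\"older continuous functions of exponent~$1/p$, and it grows with~$p$.
Let $\cP_p$ be the Banach space of pairs $(\varphi, t)$, with $\varphi$ a continuous real function in~$\BV_p$ and $t$ in~$\R$, normed by $\| \varphi \| + |t|$.
We write such a pair as in~\eqref{e:potential}, and view it as a function from $J(f)$ to $[-\infty, +\infty]$.

Denote by $\cM$ the space of invariant Borel probability measures on~$J(f)$, with the weak* topology.
For $\mu$ in~$\cM$, let $h_\mu$ be its entropy and put $\chi_\mu := \int \log |Df| \, d\mu$; this number is finite by Lemma~\ref{l:exponents}.
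Put
$$ F_\Phi(\mu) := h_\mu + \int \Phi \, d\mu,
\qquad
P(\Phi) := \sup_{\mu \in \cM} F_\Phi(\mu),
\qquad
\beta(\Phi) := \sup_{\mu \in \cM} \int \Phi \, d\mu. $$
An \emph{equilibrium state} is a measure $\mu$ in~$\cM$ with $F_\Phi(\mu) = P(\Phi)$.
For $\delta > 0$, put
$$ L_\delta := \log^+ ( \delta / |Df| ). $$

\begin{defi}
A potential~$\Phi$ in~$\cP_p$ is \emph{hyperbolic} if $\beta(\Phi) < P(\Phi)$.
It is \emph{tight} if for every $c > 0$ there is $\delta > 0$ such that every $\mu$ in~$\cM$ with $F_\Phi(\mu) \ge P(\Phi) - \delta$ satisfies $\int L_\delta \, d\mu \le c$.
\end{defi}

For $t = 0$, hyperbolicity is equivalent to the condition used in~\cite{LiRiv14}.
A Borel probability measure~$m$ on~$J(f)$ is \emph{$g$-conformal} if $m(f(A)) = \int_A g \, dm$ for each Borel subset~$A$ of~$J(f)$ on which $f$ is injective.
The normalized transfer operator is
$$ \hcL(u)(y) := e^{-P(\Phi)} \sum_{x \in f^{-1}(y)} e^{\Phi(x)} u(x). $$

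\subsection{Statement of results}
\label{ss:results}
Our main result is the following characterization.

\begin{theoalph}
\label{t:characterization}
Let $f$ be in~$\sE$, let $p \ge 1$, and let $\Phi = \varphi - t \log |Df|$ be in~$\cP_p$.
Assume that $t \ge 0$ or that $\Crit(f)$ is finite.
Then the following are equivalent.
\begin{enumerate}
\item[(i)]
$\Phi$ is hyperbolic and tight.
\item[(ii)]
$\Phi$ has an equilibrium state of strictly positive entropy, and for each~$\Xi$ in~$\cP_p$ the function $s \mapsto P(\Phi + s \Xi)$ is differentiable at $s = 0$.
\item[(iii)]
There is an atom-free $\exp(P(\Phi) - \Phi)$-conformal measure~$m$ with support~$J(f)$, and there are $C > 0$ and $\rho$ in $(0,1)$, with the following properties.
\begin{description}
\item[Spectral gap]
There is a Banach space~$\cB$, continuously embedded in~$L^1(m)$ and containing the constants, such that $\| \psi u \|_{\cB} \le 3 \| \psi \| \| u \|_{\cB}$ for $\psi$ in~$\BV_p$ and $u$ in~$\cB$.
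The operator~$\hcL$ is bounded on~$\cB$, and it fixes a probability density~$h$ in~$\cB$ such that
$$ \Big\| \hcL^n(u) - h \int u \, dm \Big\|_{\cB} \le C \rho^n \| u \|_{\cB}
\quad \text{for all } u \in \cB \text{ and } n \ge 0. $$
\item[Equilibrium state]
The measure $\nu := h m$ is the only equilibrium state of~$\Phi$, and $h_\nu > 0$.
For $\phi$ bounded and measurable, $\psi$ in~$\BV_p$, and $n \ge 0$,
$$ \Big| \int \phi \circ f^n \cdot \psi \, d\nu - \int \phi \, d\nu \int \psi \, d\nu \Big| \le C \rho^n \| \phi \|_\infty \| \psi \|. $$
\item[Real analyticity of pressure]
The function~$P$ is real analytic on a neighborhood of~$\Phi$ in~$\cP_p$.
\end{description}
\end{enumerate}
\end{theoalph}

By the equivalence of (ii) and (iii), a phase transition at a potential having an equilibrium state of positive entropy is of first order in some direction.

\begin{rema}
Keller's spaces, used in~\cite{LiRiv14}, consist of bounded functions.
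They cannot play the role of~$\cB$, because $\hcL(\1)$ is unbounded when $t > 0$ and $J(f)$ contains a critical point.
\end{rema}

The next result lists cases in which tightness does not have to be checked.

\begin{theoalph}
\label{t:criteria}
Let $r$ be in $(1, +\infty]$, let $f$ be in~$\sE^r$, and let $\Phi = \varphi - t \log|Df|$ be a hyperbolic potential in~$\cP_p$.
Then property {\rm (iii)} holds in each of the following cases:
\begin{enumerate}
\item[1.] $\Crit(f)$ is finite and $t < 0$;
\item[2.] $\Crit(f)$ is finite and each critical point is regular;
\item[3.] $P(\Phi) - \beta(\Phi) > \Lambda(f)/r$.
\end{enumerate}
If $\Crit(f)$ is finite and $t = 0$, then {\rm (iii)} holds with the analyticity restricted to the subspace $\{ t = 0 \}$ of~$\cP_p$.
\end{theoalph}

The last assertion is the theorem of Li and Rivera-Letelier, with a different Banach space.
The implication from (ii) to (i) is proved with no restriction on~$t$ or on $\Crit(f)$, so we obtain the following.

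\begin{coro}
If $f$ is in~$\sE^\infty$, or if $f$ is in~$\sE$ and has finitely many critical points, all of them regular, then a potential in~$\cP_p$ satisfies {\rm (iii)} if and only if it is hyperbolic.
\end{coro}

Our last result shows that tightness cannot be dropped from Theorem~\ref{t:characterization}, and that the inequality in case~3 of Theorem~\ref{t:criteria} cannot be relaxed, even within the class of maps of~\cite{LiRiv14}.

\begin{theoalph}
\label{t:example}
For every finite $r > 1$ and every $t_0 > 0$ there is a map~$f$ in~$\sE^r$ with finitely many critical points, exactly one of them in~$J(f)$, with the following properties.
The potential $\Phi_t := -t \log |Df|$ is hyperbolic for every $t \ge 0$.
For every $t \ge t_0$ we have $P(\Phi_t) - \beta(\Phi_t) = \Lambda(f)/r$, and $\Phi_t$ has no equilibrium state.
The function $t \mapsto P(\Phi_t)$ is not real analytic on $(0, +\infty)$.
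\end{theoalph}

The closest precedent of Theorem~\ref{t:characterization} is a theorem of Buzzi, Crovisier, and Sarig for surface diffeomorphisms~\cite{BuzCroSar25}.
It characterizes strong positive recurrence by the continuity of Lyapunov exponents along measures of nearly maximal entropy; see~\cite{LuoYan26} for nonzero potentials.
Tightness is the counterpart of this continuity.
For the zero potential of a $C^\infty$ map it is established and used by Delplanque and Li~\cite{DelLi26}, see also~\cite{DelLi25}.
The threshold $\Lambda(f)/r$ is the one Burguet obtained for the existence of measures of maximal entropy~\cite{Bur14}.
The examples without such a measure in~\cite{Buz97,Ruet02} necessarily have infinitely many critical points, unlike those of Theorem~\ref{t:example}.
When $t < 0$ and $\Crit(f)$ is infinite we do not obtain a characterization in finite smoothness: We only prove that (i) is necessary and that case~3 of Theorem~\ref{t:criteria} is sufficient.

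\subsection{Organization}
After the preliminaries of~\S\ref{s:preliminaries}, in~\S\ref{s:good times} we introduce a stopping time and estimate its tail.
It is a variant of the return time to a finite part of Hofbauer's Markov extension~\cite{Hof79}, see also~\cite{Buz97,DobTod23}.
Tightness is used only there.
The conformal measure is constructed in~\S\ref{s:conformal} by the Patterson--Sullivan method, as in~\cite{LiRiv14}, and the spectral gap is proved in~\S\ref{s:gap}.
These two sections combine the operator renewal equation of Sarig~\cite{Sar02} with finite rank approximations in the manner of Baladi and Keller~\cite{BalKel90}; the space~$\cB$ is modeled on the weighted spaces of~\cite{You98,CyrSar09}.
Theorems~\ref{t:characterization} and~\ref{t:criteria} are deduced in~\S\ref{s:proofs}, and Theorem~\ref{t:example} is proved in Appendix~\ref{s:example}.

\section{Exponents, partitions, and horseshoes}
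\label{s:preliminaries}
Until the end of~\S\ref{s:proofs} we fix $f$ in~$\sE$, and put $X := J(f)$ and $\Lambda := \Lambda(f)$.
By exactness, $X$ has no isolated points and $f$ is not injective on~$X$.
We write $S_n u := \sum_{j < n} u \circ f^j$, and $|A|$ for the length of an interval~$A$.
The letter~$C$ denotes constants that depend only on data fixed beforehand.

The first lemma is well known, compare~\cite{Prz93}.

\begin{lemm}
\label{l:exponents}
Every $\mu$ in~$\cM$ satisfies $0 \le h_\mu \le \chi_\mu \le \Lambda$.
\end{lemm}
\begin{proof}
The last inequality is clear.
By the ergodic decomposition and Ruelle's inequality $h_\mu \le \max \{ \chi_\mu, 0 \}$~\cite{Rue78}, it suffices to exclude an ergodic~$\mu$ with $\chi_\mu < 0$.
For such a measure there is $\eta > 0$ with $\int \log (|Df| + \eta) \, d\mu < 0$.
So there is $x$ in~$X$ for which $M := \sup_{n \ge 0} \prod_{j < n} (|Df(f^j(x))| + \eta)$ is finite.
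Let $\delta < \diam(X)/2$ be such that $Df$ varies by less than~$\eta$ between points at distance at most~$\delta$.
By induction, $f^n$ maps $B(x, \delta/M)$ into $B(f^n(x), \delta)$ for every~$n$.
This contradicts exactness.
\end{proof}

Hence $\int |\log |Df|| \, d\mu$ is bounded on~$\cM$.
It follows that $|\int \Xi \, d\mu| \le C \| \Xi \|$ for $\Xi$ in~$\cP_p$ and $\mu$ in~$\cM$, and that $P$ and~$\beta$ are Lipschitz on~$\cP_p$.

The function $\Var_p(u, \cdot)^p$ is superadditive on disjoint intervals.
This gives the following \emph{cutting property}: If $u$ has $p$-variation at most~$V$ on an interval, then after removing at most $2 (V/\eps)^p + 2$ points, it has $p$-variation at most~$\eps$ on each remaining interval.
Indeed, starting from the left endpoint~$x_0$, let $x_{i+1}$ be maximal such that the variation on $(x_i, x_{i+1})$ is at most~$\eps$.
Superadditivity implies $x_{i+1} > x_i$, and it bounds the number of steps because the variation on $(x_i, x_{i+2})$ is larger than~$\eps$.

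Given $a > 0$, a \emph{partition of exponent~$a$} is a family~$\cQ$ of pairwise disjoint open intervals of~$\R$ contained in $I \setminus \Crit(f)$, covering all but countably many points of this set, such that
$$ \sum_{Q \in \cQ} \sup_Q |Df|^a < +\infty. $$
Cutting each element into a bounded number of intervals preserves the exponent.
The next lemma uses Taylor approximation as in~\cite{Yom87}.

\begin{lemm}
\label{l:partition}
Suppose $f$ is of class~$C^r$ and $a > 1/(r-1)$, or that $\Crit(f)$ is finite, all the critical points are regular, and $a > 0$.
Then there is a partition~$\cQ$ of exponent~$a$ such that, for all large~$p$,
\begin{equation}
\label{e:log variation}
\sup_{Q \in \cQ} \Var_p(\log |Df|, Q) < +\infty.
\end{equation}
\end{lemm}
\begin{proof}
In the regular case, on each side of each critical point the monotone part of $\log|Df|$ tends to $-\infty$, and it suffices to cut at one point where it equals~$-k$, for each large integer~$k$.

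In the other case we can assume $r$ is finite.
Put $u := Df$, $s := r - 1$, and $p := \max \{ 1, 1/s \}$.
For each integer~$k$ with $e^{-k} \le \sup |u|$, divide~$I$ into at most $C e^{k/s}$ closed intervals~$A$, so short that on each of them a Taylor polynomial~$\pi$ of~$u$ of degree less than~$s$ satisfies
$$ \sup_A |u - \pi| + \Var_p(u - \pi, A) \le e^{-k}/4. $$
The set of points of~$A$ where $e^{-k}/2 \le |\pi| \le 4 e^{-k}$ contains those where $e^{-k} \le |u| < e^{-k+1}$.
It is the union of a bounded number of closed intervals on which $\pi$ is monotone.
On each of them $e^{-k}/4 \le |u| \le 5 e^{-k}$, and the $p$-variation of $\log |u|$ is at most~$20$.
As $k$ and~$A$ vary, these intervals form a locally finite cover of $I \setminus \Crit(f)$.
Let $E$ be the set of their endpoints, and let $\cQ$ be the family of components of $I \setminus (\Crit(f) \cup E)$.
Each $Q$ in~$\cQ$ lies in an interval of the cover, and its left endpoint is in~$E$.
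This gives~\eqref{e:log variation}, and
\[ \sum_{Q \in \cQ} \sup_Q |u|^a \le C \sum_{x \in E} |u(x)|^a \le C \sum_k e^{k/s - ak} < +\infty. \qedhere \]
\end{proof}

\begin{lemm}
\label{l:horseshoe}
Let $\Psi : X \to (-\infty, +\infty]$ be continuous, with $\beta(\Psi)$ finite.
Let $K_1, \ldots, K_l$ be pairwise disjoint compact subsets of~$X$ such that $f^n(K_i) = X$ for each~$i$.
Then
$$ \max_i \inf_{K_i} S_n \Psi \le n \beta(\Psi)
\quad \text{and} \quad
\sum_i \inf_{K_i} e^{S_n \Psi} \le e^{n P(\Psi)}. $$
\end{lemm}
\begin{proof}
The set of points whose orbit by~$f^n$ stays in $\bigcup K_i$ is compact, and the itinerary map sends it continuously onto the full shift on $l$ symbols.
So each shift invariant probability measure lifts to a measure~$\mu_0$ invariant by~$f^n$, of at least the same entropy.
The measure $\mu := \frac{1}{n} \sum_{j < n} f^j_* \mu_0$ satisfies $n h_\mu = h_{\mu_0}(f^n)$ and $n \int \Psi \, d\mu = \int S_n \Psi \, d\mu_0$.
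Lifting the Dirac mass at a fixed point gives the first inequality.
Lifting the Bernoulli measure with weights proportional to $\inf_{K_i} e^{S_n \Psi}$ gives the second.
\end{proof}

\section{Good times}
\label{s:good times}
In this section we define a stopping time and show that, under the hypotheses of our theorems, long waiting times carry less than the full pressure (Proposition~\ref{p:adapted}).

Let $\cQ$ be a partition of some exponent~$a$, and put $\Sigma := X \setminus \bigcup_{Q \in \cQ} Q$.
An \emph{$n$-cylinder} is a set $Q_0 \cap f^{-1}(Q_1) \cap \cdots \cap f^{-(n-1)}(Q_{n-1})$ that meets~$X$, with each $Q_j$ in~$\cQ$.
It is an open interval on which $f^n$ is a diffeomorphism.
Let $Z_n(x)$ be the $n$-cylinder containing~$x$, if there is one.
If $Z_n(x)$ exists for all~$n$ and $X$ accumulates at~$x$ from both sides, then
\begin{equation}
\label{e:shrinking}
\lim_{n \to +\infty} |Z_n(x)| = 0.
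\end{equation}
Otherwise all the iterates of~$f$ would be injective on a nonempty open subset of~$X$, and by exactness $f$ would be injective on~$X$.
Note that $X$ accumulates from both sides at all but countably many of its points.

A \emph{scheme} consists of~$\cQ$, an integer $N \ge 1$, and a nonempty finite family~$\cF$ of $N$-cylinders.
For $n \ge 1$, let $\cZ_n$ be the family of $(n+N)$-cylinders~$Z$ such that $f^n(Z)$ belongs to~$\cF$.
We say $n$ is a \emph{good time} for a point of~$X$ if this point is in an element of~$\cZ_n$.
Two properties follow from the injectivity of iterates on cylinders.
\begin{enumerate}
\item[G1.] If $k$ is a good time for~$x$ and $j \ge 1$, then $f^k(Z_{k+j+N}(x)) = Z_{j+N}(f^k(x))$ whenever one of these cylinders exists. So $k + j$ is good for~$x$ if and only if $j$ is good for~$f^k(x)$.
\item[G2.] If $Z$ is in~$\cZ_n$ and $0 \le k < n$, then $f^k(Z)$ is in~$\cZ_{n-k}$.
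\end{enumerate}
Fix $n_0$ such that $f^{n_0}(B \cap X) = X$ for all $B$ in~$\cF$.
For $Z$ in~$\cZ_n$ we have
\begin{equation}
\label{e:large image}
|Z| \sup_Z |Df^n| \ge \min_{B \in \cF} |B| > 0,
\end{equation}
so $\# \cZ_n$ is finite and grows at most exponentially.
Let $\tau(x)$ be the first good time of~$x$, or $+\infty$ if there is none.
Let $\cW_n$ be the family of elements of~$\cZ_n$ on which $\tau = n$, and let $\cC_n$ be the family of those that meet $f(\Crit(f))$.
Given a potential~$\Phi$, write $P := P(\Phi)$, $\beta := \beta(\Phi)$, and
$$ w(Z) := \sup_{Z \cap X} e^{S_n \Phi} \quad \text{for } Z \in \cZ_n. $$

\begin{defi}
Let $p > 1$.
A scheme is \emph{adapted} to a potential~$\Phi$ in~$\cP_p$ if there are $\eps$ in $(0,1)$, $b < P$, and $C > 0$ such that:
\begin{enumerate}
\item[A1.] $\sup_{Q \in \cQ} \Var_p(\Phi, Q \cap X) < \eps < (P - \beta)/(3p)$;
\item[A2.] $\sum_{Z \in \cW_n \cup \cC_n} w(Z) \le C e^{nb}$ for every $n \ge 1$;
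\item[A3.] For every ergodic $\mu$ in~$\cM$ with $F_\Phi(\mu) > b$, we have $\tau < +\infty$ almost everywhere.
\end{enumerate}
\end{defi}

\begin{prop}
\label{p:adapted}
Let $\Phi = \varphi - t \log|Df|$ be hyperbolic, and suppose one of the following:
\begin{enumerate}
\item[(a)] $\Phi$ is tight, and $t \ge 0$ or $\Crit(f)$ is finite;
\item[(b)] We are in case~2 or~3 of Theorem~\ref{t:criteria};
\item[(c)] $t = 0$ and $\Crit(f)$ is finite.
\end{enumerate}
Then for all large~$p$ there is a scheme adapted to~$\Phi$.
In cases {\rm (a)} and {\rm (b)} its partition satisfies~\eqref{e:log variation}.
\end{prop}

The proof is given after three lemmas.
In the first two we assume that the oscillation of~$\Phi$ on $Q \cap X$ is at most~$\eps$, for some $\eps > 0$ and all $Q$ in~$\cQ$.

\begin{lemm}
\label{l:typical}
Let $\mu$ in~$\cM$ be ergodic and atom-free.
Then for almost every~$x$,
$$ -\frac{1}{n} \log \mu(Z_n(x)) \to h_\mu
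\quad \text{and} \quad
\sup_{Z_n(x) \cap X} \Big| \frac{1}{n} S_n \Phi - \int \Phi \, d\mu \Big| \to 0. $$
\end{lemm}
\begin{proof}
As $\log |Df|$ is integrable, $\mu(\Sigma) = 0$.
By Jensen's inequality the entropy of the partition~$\cQ$ is at most $\log \sum_Q \sup_Q |Df|^a - a \chi_\mu$, so it is finite.
By~\eqref{e:shrinking} this partition is generating, and the first assertion is the Shannon--McMillan--Breiman theorem.
Let $o_k(x)$ be the oscillation of~$\Phi$ on $Z_k(x) \cap X$.
Then $o_k \le \eps$, and $o_k$ decreases to~$0$ almost everywhere by~\eqref{e:shrinking}.
The oscillation of $S_n \Phi$ on $Z_n(x) \cap X$ is at most $S_n o_k(x) + k \eps$, so the second assertion follows from Birkhoff's theorem.
\end{proof}

\begin{lemm}
\label{l:weight}
For every $n$ and every $Z$ in~$\cZ_n$ we have $w(Z) \le C e^{n(\beta + 2\eps)}$.
\end{lemm}
\begin{proof}
For large~$k$ the function $\Psi := \max \{ \Phi, -k \}$ satisfies $\beta(\Psi) \le \beta + \eps$.
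Indeed, for $t \ge 0$ it equals~$\Phi$, and for $t < 0$ these functions are continuous and decrease to~$\Phi$, while $\cM$ is compact.
The closure~$K$ of $Z \cap X$ satisfies $f^{n + n_0}(K) = X$.
By Lemma~\ref{l:horseshoe},
\[ \log w(Z) - n \eps - n_0 k \le \inf_K S_{n + n_0} \Psi \le (n + n_0)(\beta + \eps). \qedhere \]
\end{proof}

\begin{lemm}
\label{l:counting}
Let $\omega : I \to [0, +\infty)$ be continuous, with $\sum_{Q \in \cQ} \sup_Q \omega < +\infty$, and put $\omega_n := \prod_{j < n} \omega \circ f^j$.
Let $\Omega \ge 0$ be such that $\limsup_n \frac{1}{n} \log \sup_I \omega_n \le \Omega$.
Then for each $\eps > 0$ there are $N$ and~$\cF$ such that:
\begin{enumerate}
\item[1.] $\sum_{W \in \cW_n} \sup_W \omega_n \le C e^{n(\Omega + \eps)}$ for every $n \ge 1$;
\item[2.] If $\mu$ in~$\cM$ is ergodic and atom-free, and $h_\mu + \int \log \omega \, d\mu > \Omega + \eps$, then $\tau < +\infty$ almost everywhere.
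\end{enumerate}
\end{lemm}
\begin{proof}
Choose $N$ such that $M := \sup_I \omega_N$ satisfies $2M + 1 \le e^{N(\Omega + \eps)}$.
The sum of $\sup_B \omega_N$ over all $N$-cylinders~$B$ is finite; choose~$\cF$ so that the cylinders outside~$\cF$ contribute at most~$1$.
Let $\cN_n$ be the family of $n$-cylinders containing a point of~$X$ with $\tau \ge n$, and put $s_n := \sum_{Z \in \cN_n} \sup_Z \omega_n$.

For $k \ge 1$, an element of $\cN_{(k+1)N}$ has the form $Z \cap f^{-kN}(B)$, with $Z$ in~$\cN_{kN}$ and $B$ an $N$-cylinder.
It contains a point for which $kN$ is not a good time.
So either $B$ is not in~$\cF$, or $B$ meets the interval $f^{kN}(Z)$ without being contained in it.
Given~$Z$, the second alternative holds for at most two cylinders~$B$.
Thus $s_{(k+1)N} \le (2M + 1) s_{kN}$.
Since $s_{n+1} \le s_n \sum_Q \sup_Q \omega$, we obtain $s_n \le C e^{n(\Omega + \eps)}$.

Each element of~$\cW_n$ lies in an element of~$\cN_n$, and each of these contains at most~$\# \cF$ of them.
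This proves part~1.
For part~2, suppose $\mu(\tau = +\infty) > 0$ and let $\eta > 0$.
By Birkhoff's theorem and the first assertion of Lemma~\ref{l:typical}, which does not involve~$\Phi$, there is a subset~$A$ of $\{ \tau = +\infty \}$ of positive measure on which, for all large~$n$,
$$ \mu(Z_n(x)) \le e^{-n(h_\mu - \eta)}
\quad \text{and} \quad
\omega_n(x) \ge e^{n (\int \log \omega \, d\mu - \eta)}. $$
Then $s_n \ge \mu(A) e^{n(h_\mu + \int \log \omega \, d\mu - 2\eta)}$, a contradiction for small~$\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:adapted}]
Put $g := P - \beta > 0$.
Case~(a) is treated in parts~1 to~3, and the other cases in part~4.
In each case $p$ is fixed as soon as the initial partition is chosen.

\partn{1} \emph{Choice of the scheme in case~{\rm (a)}.}
Let $\alpha$ in $(0,1]$ be a H\"older exponent of~$Df$, fix $a > 1/\alpha$, and take the partition given by Lemma~\ref{l:partition}.
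Let $\delta$ be given by tightness for $c := g/(8a)$, and put $L := L_\delta$.
Choose $\eta$ in $(0,1)$ such that $\eta \int L \, d\mu \le \delta$ for all $\mu$ in~$\cM$, and such that $\eta < |t|$ if $t < 0$.
Considering separately the measures with $F_\Phi \ge P - \delta$ and the others, we see that $\Psi := \Phi + \eta L$ satisfies
\begin{equation}
\label{e:tilted}
P(\Psi) \le P + \eta c.
\end{equation}
Fix $\eps < \min \{ 1, \eta c / 4, g/(8p) \}$.
By the cutting property we can refine~$\cQ$ so that the $p$-variations of~$\Phi$ and of $\log |Df|$ on its elements are at most~$\eps/2$.
Then A1 holds.
Let $N$ and~$\cF$ be given by Lemma~\ref{l:counting} for $\omega := e^{-aL}$ and $\Omega := 0$.

An ergodic measure with $F_\Phi(\mu) > P - \min \{ \delta, g/2 \}$ has $h_\mu > g/2$, so it is atom-free, and it has $a \int L \, d\mu \le g/8$.
Hence A3 follows from part~2 of Lemma~\ref{l:counting}.

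\partn{2} \emph{The sum over $\cW_n$.}
For large~$k$, the function $\Psi_k := \max \{ \Psi, -k \}$ satisfies $P(\Psi_k) \le P(\Psi) + \eps$.
For $t \ge 0$ it equals~$\Psi$.
For $t < 0$ the functions~$\Psi_k$ are continuous and decrease to~$\Psi$, and it suffices to use that $\mu \mapsto h_\mu$ is upper semicontinuous because $f$ is piecewise monotone~\cite{MisSzl80}.
List the intervals of~$\cZ_n$ from left to right.
Those in even position have pairwise disjoint closures, and so do those in odd position.
Applying Lemma~\ref{l:horseshoe} to~$\Psi_k$ and each of the two families of closures of the sets $Z \cap X$, at time $n + n_0$, we get
\begin{equation}
\label{e:tilted sum}
\sum_{Z \in \cZ_n} \inf_{Z \cap X} e^{S_n \Psi} \le C e^{n(P + \eta c + \eps)}.
\end{equation}

Choose a point~$x_W$ in $W \cap X$ for each $W$ in~$\cW_n$.
If $S_n L(x_W) \le 2cn$, then $\omega_n(x_W) \ge e^{-gn/4}$.
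By Lemmas~\ref{l:counting} and~\ref{l:weight}, these intervals have total weight at most $C e^{n(\beta + g/4 + 3\eps)}$.
Each of the others satisfies
$$ w(W) \le e^{n(3\eps - 2\eta c)} \inf_{W \cap X} e^{S_n \Psi}, $$
so by~\eqref{e:tilted sum} their total weight is at most $C e^{n(P - \eta c + 4\eps)}$.
Both rates are less than~$P$.

\partn{3} \emph{The sum over $\cC_n$.}
If $\Crit(f)$ is finite, then $\# \cC_n$ is bounded and Lemma~\ref{l:weight} is enough.
Suppose $t \ge 0$, so that $\Phi$ and~$\Psi$ are bounded from below.
Cover $\Crit(f)$ by at most $C e^{ng/2}$ closed subintervals~$A$ of~$I$ of length at most $e^{-ng/2}$, each containing a critical point.
On their union~$U$ we have $|Df| \le C e^{-\alpha n g/2}$, and therefore $L \ge 4cn - C$.

For each~$A$, at most two elements of~$\cC_n$ meet the interval~$f(A)$ without being contained in it.
By Lemma~\ref{l:weight}, the elements of~$\cC_n$ not contained in~$f(U)$ thus have total weight at most $C e^{n(\beta + g/2 + 2\eps)}$.
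For $Z$ in~$\cC_n$ contained in~$f(U)$, put $K_Z := U \cap f^{-1}(\overline{Z \cap X})$.
This is a compact subset of~$X$ that $f^{n + 1 + n_0}$ maps onto~$X$, and on it
$$ S_{n + 1 + n_0} \Psi \ge 4 \eta c n + \log w(Z) - n \eps - C. $$
Separating even and odd positions again, Lemma~\ref{l:horseshoe} and~\eqref{e:tilted} show that these intervals have total weight at most $C e^{n(P - 3 \eta c + \eps)}$.
Both rates are less than~$P$, so A2 holds.

\partn{4} \emph{Cases {\rm (b)} and {\rm (c)}.}
There is a partition of an exponent~$a$ such that $\theta := a/(1+a)$ satisfies $\theta \Lambda < g$.
In case~(b) it is given by Lemma~\ref{l:partition}, as $a > 1/(r-1)$ is equivalent to $\theta > 1/r$.
In case~(c) we take a finite partition.
Fix $\eps$ in $(0,1)$ with $4 p \eps < g - \theta \Lambda$, and refine~$\cQ$ so that A1 holds.
Let $N$ and~$\cF$ be given by Lemma~\ref{l:counting} for $\omega := |Df|^a$ and $\Omega := a \Lambda$, and put $b := \beta + \theta \Lambda + 3 \eps < P$.

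If $F_\Phi(\mu) > b$, then $h_\mu > \theta \Lambda + \eps$, and so $h_\mu + a \chi_\mu \ge (1 + a) h_\mu > a \Lambda + \eps$.
This gives~A3.
By Lemma~\ref{l:weight}, for A2 it suffices to show that $\# \cW_n$ and $\# \cC_n$ are at most $C e^{n(\theta \Lambda + \eps)}$.
By~\eqref{e:large image}, H\"older's inequality, and Lemma~\ref{l:counting},
$$ \# \cW_n
\le C \sum_{W \in \cW_n} |W|^\theta \sup_W |Df^n|^\theta
\le C \Big( \sum_{W \in \cW_n} \sup_W |Df^n|^a \Big)^{1 - \theta}
\le C e^{n(\theta \Lambda + \eps)}. $$
H\"older's inequality also gives $\sum_Q |f(Q)|^\theta < +\infty$.
Let $\varrho$ be in $(0,1)$, and remove from~$I$ the elements~$Q$ of~$\cQ$ with $|f(Q)| > \varrho$.
There remain at most $C \varrho^{-\theta}$ intervals, which cover $\Crit(f)$.
The sum of the lengths of their images is at most the integral of~$|Df|$ over them, which is
$$ \sum_{|f(Q)| \le \varrho} |f(Q)| \le C \varrho^{1 - \theta}. $$
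So $f(\Crit(f))$ meets at most $C \varrho^{-\theta}$ pairwise disjoint intervals of length at least~$\varrho$.
By~\eqref{e:large image} this applies to~$\cC_n$ with $\varrho = C^{-1} e^{-n(\Lambda + \eps)}$, and the proof is complete.
\end{proof}

\section{Conformal measure}
\label{s:conformal}
In this section and the next we fix $p > 1$, a potential~$\Phi$ in~$\cP_p$, and a scheme adapted to it, with constants $\eps$ and~$b$.
Here we construct the conformal measure (Proposition~\ref{p:conformal}).

For $Z$ in~$\cZ_n$, let $\sigma_Z : f^n(Z) \to Z$ be the inverse of~$f^n|_Z$.
Let $\cL_Z u$ be the function equal to $(e^{S_n \Phi} u) \circ \sigma_Z$ on $f^n(Z) \cap X$, and to~$0$ on the rest of~$X$.
Put $\| u \|_Z := \sup_{Z \cap X} |u| + \Var_p(u, Z \cap X)$.
Extending a function by zero outside an interval at most triples its norm, and by A1 we have $\| e^{S_n \Phi} \|_Z \le (1 + n\eps) w(Z)$.
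Therefore
\begin{equation}
\label{e:branch}
\| \cL_Z u \| \le 6 n \, w(Z) \| u \|_Z.
\end{equation}
Define operators on~$\BV_p$ by $\cT_0 := \Id$, and for $n \ge 1$,
$$ \cT_n := \sum_{Z \in \cZ_n} \cL_Z,
\qquad
\cR_n := \sum_{W \in \cW_n} \cL_W. $$
By Lemma~\ref{l:weight}, the number $\lambda := \limsup_n \| \cT_n \|^{1/n}$ is finite.

\begin{prop}
\label{p:conformal}
There is an atom-free $\lambda e^{-\Phi}$-conformal measure~$m$ with support~$X$, such that $m(f^j(\Sigma)) = 0$ for all $j \ge 0$, and such that almost every point has infinitely many good times.
\end{prop}

We show in~\S\ref{s:gap} that $\lambda = e^P$.
One of the inequalities is needed now.

\begin{lemm}
\label{l:lambda}
We have $\lambda \ge e^P$, and $\sum_{Z \in \cZ_n} w(Z) \le C \lambda^n e^{2 \eps n}$ for every~$n$.
\end{lemm}
\begin{proof}
Evaluating $\cT_n \1$ at one point of each element of~$\cF$ gives
\begin{equation}
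\label{e:inf sum}
\sum_{Z \in \cZ_n} \inf_{Z \cap X} e^{S_n \Phi} \le \# \cF \cdot \| \cT_n \|.
\end{equation}
With A1, this implies the second assertion.
Let $\mu$ be ergodic with $F_\Phi(\mu) > \max \{ b, \beta \}$, so it is atom-free.
By A3, G1, and invariance, almost every point has infinitely many good times.
Given $\eta > 0$, let $A_n$ be the set of points~$x$ for which $n$ is a good time, $\mu(Z_n(x)) \le e^{-n(h_\mu - \eta)}$, and $S_n \Phi \ge n (\int \Phi \, d\mu - \eta)$ on $Z_n(x) \cap X$.
By Lemma~\ref{l:typical}, almost every point is in infinitely many of these sets.
By the Borel--Cantelli lemma, $\mu(A_n) \ge e^{-\eta n}$ for infinitely many~$n$.
For such~$n$ the left side of~\eqref{e:inf sum} is at least $e^{n(F_\Phi(\mu) - 3\eta)}$.
Thus $\log \lambda \ge F_\Phi(\mu)$, and we conclude by taking the supremum over~$\mu$.
\end{proof}

By A2 and~\eqref{e:branch}, the series $\cR(z) := \sum_{n \ge 1} z^n \cR_n$ is analytic on the disk $|z| < e^{-b}$, whose radius is larger than~$1/\lambda$.
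For $k \ge 1$, let $\cY_k$ be the family of all~$Z$ in $\bigcup_n \cZ_n$ such that the corresponding time $n = n(Z)$ is the $k$-th good time of the points of $Z \cap X$.
The intervals in~$\cY_k$ are pairwise disjoint, and $n(Z) \ge k$.
By G1,
\begin{equation}
\label{e:powers}
\cR(z)^k = \sum_{Z \in \cY_k} z^{n(Z)} \cL_Z,
\quad
\sum_{Z \in \cY_k} |z|^{n(Z)} w(Z) \le \Big( \sum_{n \ge 1} \sum_{W \in \cW_n} |z|^n w(W) \Big)^k < +\infty.
\end{equation}

\begin{lemm}
\label{l:compact}
There is $z_* > 1/\lambda$ such that for $|z| < z_*$ and all large~$k$ the following holds.
For every choice of points $x_Z$ in $Z \cap X$, the operator
$$ \cK u := \sum_{Z \in \cY_k} z^{n(Z)} u(x_Z) \cL_Z \1 $$
is compact, and $\| \cR(z)^k - \cK \| \le 1/2$.
\end{lemm}
\begin{proof}
For $|z| < e^{-b}$, the operator~$\cK$ is a norm convergent sum of operators of rank one, by~\eqref{e:branch} and~\eqref{e:powers}.
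Let $q$ be the exponent conjugate to~$p$.
We have $\| u - u(x_Z) \|_Z \le 2 \Var_p(u, Z \cap X)$.
So by~\eqref{e:branch}, H\"older's inequality, and superadditivity, the terms with $n(Z) = n$ contribute to $\| \cR(z)^k u - \cK u \|$ at most
$$ 12 n |z|^n \Big( \sum_{Z \in \cZ_n} w(Z)^q \Big)^{1/q} \| u \|
\le
12 n |z|^n \Big( \max_{\cZ_n} w \Big)^{1/p} \Big( \sum_{Z \in \cZ_n} w(Z) \Big)^{1/q} \| u \|. $$
By Lemmas~\ref{l:weight} and~\ref{l:lambda} this is at most $C |z|^n e^{\gamma n} \| u \|$, where
$$ \gamma := \log \lambda - (\log \lambda - \beta)/p + 3 \eps. $$
By A1 and Lemma~\ref{l:lambda} we have $\gamma < \log \lambda$.
Summing over $n \ge k$ proves the lemma with $z_* := \min \{ e^{-b}, e^{-\gamma} \}$.
\end{proof}

Thus, for $|z| < z_*$ the essential spectral radius of~$\cR(z)$ is less than~$1$, and $\Id - \cR(z)$ is a Fredholm operator of index zero.
Since $\cR(0) = 0$, the analytic Fredholm theorem~\cite[\S XI.8]{GohGolKaa90} shows that $\cT(z) := (\Id - \cR(z))^{-1}$ is meromorphic on this disk.
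At each pole, $\cR(z)$ has a nonzero fixed vector.
By G1 we have $\cT_n = \sum_{k=1}^n \cT_{n-k} \cR_k$, so the Taylor series of~$\cT(z)$ at~$0$ is $\sum_n z^n \cT_n$.
Its radius of convergence is~$1/\lambda$, so \emph{$\cT(z)$ has a pole~$z_1$ with $|z_1| = 1/\lambda$}.
Put $\cR := \cR(1/\lambda)$.

\begin{proof}[Proof of Proposition~\ref{p:conformal}]
We first construct a measure that is fixed by the dual of~$\cR$, and then show that it is conformal.

\partn{1} \emph{Construction of~$m$.}
As $z_1$ is a pole, there are $u_0$ in~$\BV_p$ and $x_0$ in~$X$ such that $|\cT(s z_1) u_0(x_0)| \to +\infty$ when $s$ increases to~$1$.
The operators~$\cT_n$ are positive, so $\cT(s/\lambda) \1(x_0) \to +\infty$.
Let $\ell$ be a weak* accumulation point, as $s \to 1$, of the positive functionals
$$ u \mapsto \frac{\cT(s/\lambda) u(x_0)}{\cT(s/\lambda) \1(x_0)}. $$
Then $\ell(\1) = 1$ and $|\ell(u)| \le \sup |u|$.
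From $\cT(z)(\Id - \cR(z)) = \Id$ we get $\ell \circ \cR = \ell$.

Let $\eta > 0$.
Since $\beta + 2\eps < \log \lambda$, Lemma~\ref{l:weight} gives~$k$ such that $\lambda^{-n(Z)} w(Z) \le \eta$ for all $Z$ in~$\cY_k$.
By~\eqref{e:powers}, the sum of these numbers outside some finite subfamily of~$\cY_k$ is at most~$\eta$.
A sufficiently short interval~$A$ meets at most two elements of this subfamily, so $\ell(\1_A) = \ell(\cR^k \1_A) \le 3 \eta$.
Hence $x \mapsto \ell(\1_{(-\infty, x]})$ is continuous, and it is the distribution function of an atom-free probability measure~$m$ on~$X$.
By the cutting property, each $u$ in~$\BV_p$ is a uniform limit of step functions, so $\ell(u) = \int u \, dm$.
It follows that
\begin{equation}
\label{e:induced invariance}
\int \cR u \, dm = \int u \, dm
\end{equation}
for $u$ in~$\BV_p$, and therefore for every nonnegative Borel function~$u$.
The operator~$\cR^k$ annihilates the indicator function of the set of points with fewer than $k$ good times, so this set is null.
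In particular $m(\Sigma) = 0$.
Applying~$\cR^k$ to $\1_Z u$ with $Z$ in $\cZ_n \cap \cY_k$, we also get
\begin{equation}
\label{e:induced conformality}
\int_Z u \, dm = \lambda^{-n} \int \cL_Z u \, dm
\quad \text{for all } Z \in \cZ_n.
\end{equation}

\partn{2} \emph{Conformality on each $Q$ in~$\cQ$.}
Let $Z$ in~$\cZ_n$ be contained in~$Q$, with $n \ge 2$.
By G2 we can apply~\eqref{e:induced conformality} to both $Z$ and~$f(Z)$, and obtain $m(f(A)) = \int_A \lambda e^{-\Phi} \, dm$ for each Borel subset~$A$ of $Z \cap X$.
The union~$Q'$ of these intervals has full measure in~$Q$.
On the other hand, by~\eqref{e:shrinking} almost every $y$ in~$f(Q)$ has a good time~$k$ such that $Z_{k+N}(y) \subset f(Q)$.
The preimage in~$Q$ of this cylinder belongs to~$\cZ_{k+1}$.
So $f(Q')$ has full measure in~$f(Q)$, and the formula holds for each Borel subset of $Q \cap X$.

\partn{3} \emph{Critical values.}
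By~\eqref{e:induced conformality} we have $m(Z) \le \lambda^{-n} w(Z)$ for $Z$ in~$\cZ_n$.
So A2 implies $\sum_n \sum_{Z \in \cC_n} m(Z) < +\infty$.
Almost every point has infinitely many good times, so the Borel--Cantelli lemma gives $m(f(\Crit(f))) = 0$.
As $\Sigma \setminus \Crit(f)$ is countable, $m(f(\Sigma)) = 0$.
Together with part~2, this shows that $m$ is conformal and that $f$ maps null subsets of~$X$ to null sets.
Hence each $f^j(\Sigma)$ is null, and by exactness no nonempty open subset of~$X$ is null.
\end{proof}

\section{Spectral gap}
\label{s:gap}
We keep the notation of~\S\ref{s:conformal}, and we prove the following.

\begin{prop}
\label{p:gap}
If the partition of the adapted scheme satisfies~\eqref{e:log variation}, then property {\rm (iii)} holds.
If $t = 0$, then without this assumption {\rm (iii)} holds with the analyticity restricted to the subspace $\{ t = 0 \}$.
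\end{prop}

We begin with two lemmas, which locate the poles of~$\cT(z)$.

\begin{lemm}
\label{l:mixing}
There is $B_*$ in~$\cF$ such that every open interval~$V$ meeting~$X$ contains, for some~$n$, intervals $Z$ in~$\cZ_n$ and $Z'$ in~$\cZ_{n+1}$ with $f^n(Z) = f^{n+1}(Z') = B_*$.
\end{lemm}
\begin{proof}
By Proposition~\ref{p:conformal}, there is $y$ in $X \setminus \bigcup_j f^j(\Sigma)$ that has infinitely many good times and satisfies~\eqref{e:shrinking}.
Let $B_*$ be such that $f^k(Z_{k+N}(y)) = B_*$ for infinitely many~$k$.
Given~$V$, let $j \ge 1$ be such that $f^j(V \cap X) = X$.
For $i = j$ and $i = j+1$, take $x_i$ in $V \cap X$ with $f^i(x_i) = y$.
By the choice of~$y$ the cylinder $Z_i(x_i)$ exists, and $f^i(V \cap Z_i(x_i))$ is a neighborhood of~$y$.
For a large~$k$ as above, both neighborhoods contain $Z_{k+N}(y)$.
Its two pull-backs are the required intervals, with $n = j + k$.
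\end{proof}

\begin{lemm}
\label{l:renewal}
The number~$1$ is an isolated and algebraically simple eigenvalue of~$\cR$.
It has an eigenvector~$h_0$ that is a probability density with respect to~$m$, and $\overline{\tau} := \int \tau h_0 \, dm$ is finite.
Moreover, there is $\rho_0$ in $(0,1)$ such that for all $u$ in~$\BV_p$ and $n \ge 0$,
$$ \Big\| \lambda^{-n} \cT_n u - \frac{h_0}{\overline{\tau}} \int u \, dm \Big\| \le C \rho_0^n \| u \|. $$
\end{lemm}
\begin{proof}
Suppose $\cR(\zeta/\lambda) u = u$, with $|\zeta| = 1$ and $u \neq 0$ in~$\BV_p$.
If $u$ vanished almost everywhere, then in Lemma~\ref{l:compact} we could choose the points~$x_Z$ to be zeros of~$u$, and get $\| u \| \le \| u \|/2$.
So $\int |u| \, dm > 0$.
As $u$ has countably many discontinuities, it has a point of continuity~$x$ with $u(x) \neq 0$.

For each~$k$ we have $|u| \le \cR^k |u|$, and by~\eqref{e:induced invariance} equality holds almost everywhere.
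So almost everywhere, the nonzero terms of the series for $\cR(\zeta/\lambda)^k u$ in~\eqref{e:powers} have the same argument as their sum.
Put $\sg u := u/|u|$.
We conclude that for each $Z$ in~$\cZ_n$ and almost every~$y$ in~$f^n(Z)$ with $u(\sigma_Z(y)) \neq 0$, we have $u(y) \neq 0$ and
$$ \sg u(y) = \zeta^n \sg u(\sigma_Z(y)). $$
Given $\eta > 0$, apply Lemma~\ref{l:mixing} to a neighborhood of~$x$ on which $u \neq 0$ and $|\sg u - \sg u(x)| < \eta$.
Almost everywhere on~$B_*$, the function $\sg u$ is then within~$\eta$ of both $\zeta^n \sg u(x)$ and $\zeta^{n+1} \sg u(x)$.
Since $m(B_*) > 0$ and $\eta$ is arbitrary, $\zeta = 1$ and $\sg u = \sg u(x)$ almost everywhere on~$B_*$.
As $B_*$ does not depend on~$x$, the function~$\sg u$ is almost everywhere constant on $\{ u \neq 0 \}$.
In particular $\int u \, dm \neq 0$.

Therefore $z_1 = 1/\lambda$ is the only pole of~$\cT(z)$ in the closed disk of radius~$1/\lambda$, and the kernel of $\Id - \cR$ is spanned by a probability density~$h_0$.
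By~\eqref{e:induced invariance}, $h_0$ is not in the range of $\Id - \cR$.
The essential spectral radius of~$\cR$ is less than~$1$, so the eigenvalue~$1$ is isolated and algebraically simple, and its projection is $\Pi u := h_0 \int u \, dm$.
By analytic perturbation theory~\cite[Chapter~VII]{Kat95}, for $z$ near~$1/\lambda$ the spectrum of~$\cR(z)$ near~$1$ is a simple eigenvalue~$e(z)$, analytic in~$z$, and
\begin{equation}
\label{e:derivative}
e'(1/\lambda) = \int \cR'(1/\lambda) h_0 \, dm = \lambda \sum_{n \ge 1} n \int_{\tau = n} h_0 \, dm = \lambda \overline{\tau} \neq 0.
\end{equation}
Hence $\cT(z) - \Pi / (\overline{\tau} (1 - \lambda z))$ is analytic on a disk of radius larger than~$1/\lambda$, and Cauchy's estimates finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Until we have shown that $\lambda = e^P$, in part~3, we define~$\hcL$ with $\lambda$ in place of~$e^P$.
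By Proposition~\ref{p:conformal}, this operator is a positive contraction of~$L^1(m)$, and $\int \phi \circ f \cdot u \, dm = \int \phi \cdot \hcL u \, dm$ for bounded~$\phi$.

\partn{1} \emph{The space~$\cB$.}
Fix $\kappa$ in $(e^b/\lambda, 1)$.
An \emph{atom of order~$0$} is a function~$v$ in~$\BV_p$, and its \emph{cost} is $\| v \|$.
An \emph{atom of order $n \ge 1$} is a function~$v$ on~$X$ vanishing outside some $Z$ in~$\cZ_n$, such that $\cL_Z v$ is in~$\BV_p$; its cost is $(\kappa \lambda)^{-n} \| \cL_Z v \|$.
By~\eqref{e:induced conformality}, an atom of order~$n$ and cost~$c$ has norm at most $\kappa^n c$ in~$L^1(m)$.
If $n \ge 1$, then by G2 its image by~$\hcL$ is an atom of order $n - 1$ and cost~$\kappa c$.
Multiplying an atom by~$\psi$ in~$\BV_p$ gives an atom of cost at most $3 \| \psi \| c$.

Let $\cB$ be the set of elements of~$L^1(m)$ that are the sum of a series of atoms of finite total cost, and let $\| \cdot \|_{\cB}$ be the infimum of this cost.
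This norm dominates that of~$L^1(m)$, and absolutely convergent series converge, so $\cB$ is a Banach space.
It satisfies $\| \psi u \|_{\cB} \le 3 \| \psi \| \| u \|_{\cB}$.

\partn{2} \emph{Exponential convergence.}
For $u$ in~$\BV_p$ and $k \ge 0$, put
$$ A_k u := \hcL^k(\1_{\{ \tau > k \}} u) = \sum_{n > k} \sum_{W \in \cW_n} \hcL^k(\1_W u). $$
By~\eqref{e:branch}, each term is an atom of order $n - k$ and cost at most $6 n \kappa^{k - n} \lambda^{-n} w(W) \| u \|$.
So A2 gives $\| A_k u \|_{\cB} \le C \kappa^k \| u \|$.
Sorting the preimages of a point by~$f^n$ according to their last good time not exceeding~$n$, and using G1, we get almost everywhere
$$ \hcL^n u = \sum_{k=0}^n A_k \big( \lambda^{-(n-k)} \cT_{n-k} u \big). $$
Put $h := \overline{\tau}^{-1} \sum_{k \ge 0} A_k h_0$.
This is a probability density in~$\cB$, because $\int A_k h_0 \, dm = \int_{\tau > k} h_0 \, dm$.
Fix $\rho$ in $(\max \{ \kappa, \rho_0 \}, 1)$.
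By Lemma~\ref{l:renewal},
\begin{equation}
\label{e:order zero}
\Big\| \hcL^n u - h \int u \, dm \Big\|_{\cB} \le C \rho^n \| u \|
\quad \text{for } u \in \BV_p.
\end{equation}
Let $v$ be an atom of order~$j$ and cost~$c$.
For $n < j$, both $\| \hcL^n v \|_{\cB}$ and $|\int v \, dm|$ are at most $\kappa^n c$.
For $n \ge j$, we apply~\eqref{e:order zero} to $\hcL^j v$, whose norm in~$\BV_p$ is $\kappa^j c$.
In both cases $\| \hcL^n v - h \int v \, dm \|_{\cB} \le C \rho^n c$.
Summing over atoms gives the estimate in~(iii).
It implies that $\hcL$ is bounded on~$\cB$ and that $\hcL h = h$.

\partn{3} \emph{The equilibrium state.}
The measure $\nu := hm$ is invariant and atom-free.
Since $\int \phi \circ f^n \cdot \psi \, d\nu = \int \phi \cdot \hcL^n(\psi h) \, dm$, the decay of correlations follows from parts~1 and~2.
In particular $\nu$ is ergodic.
By the martingale convergence theorem, $\nu(Z_n(x))/m(Z_n(x))$ is bounded in~$n$ for almost every~$x$.
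By conformality, $m(Z_n(x)) \le \lambda^{-n} \sup_{Z_n(x) \cap X} e^{S_n \Phi}$.
So Lemma~\ref{l:typical} gives $h_\nu \ge \log \lambda - \int \Phi \, d\nu$.
With Lemma~\ref{l:lambda}, this shows that $\lambda = e^P$ and that $\nu$ is an equilibrium state.
Moreover $h_\nu \ge P - \beta > 0$.

\partn{4} \emph{Analyticity.}
Let $\Xi$ range over~$\cP_p$ if~\eqref{e:log variation} holds, and over the subspace $\{ t = 0 \}$ otherwise.
In the first case, for $Z$ in~$\cZ_n$ the function $\log |Df^n|$ has $p$-variation at most~$Cn$ on~$Z$, and by~\eqref{e:large image} its supremum on~$Z$ is between $-C$ and~$Cn$.
So in both cases
\begin{equation}
\label{e:perturbation}
\sup_{Q \in \cQ} \Var_p(\Xi, Q \cap X) \le C \| \Xi \|
\quad \text{and} \quad
\| S_n \Xi \|_Z \le C n \| \Xi \| \text{ for } Z \in \cZ_n.
\end{equation}
By A2, \eqref{e:branch}, and~\eqref{e:perturbation}, the series
$$ \cR(z, \Xi) u := \sum_{n \ge 1} \sum_{W \in \cW_n} z^n \cL_W(e^{S_n \Xi} u) $$
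converges uniformly in operator norm for $z$ near~$e^{-P}$ and $\Xi$ small in the complexified space.
So it is analytic in $(z, \Xi)$, and its spectrum near~$1$ is a simple eigenvalue $e(z, \Xi)$ that is analytic too.
By~\eqref{e:derivative} and the implicit function theorem, the solutions of $e(z, \Xi) = 1$ near $(e^{-P}, 0)$ form the graph of an analytic function $z = z(\Xi)$.

For $\Xi$ real and small, the same scheme is adapted to $\Phi + \Xi$, with a slightly larger~$b$.
This follows from~\eqref{e:perturbation}, the bound $|\int \Xi \, d\mu| \le C \| \Xi \|$, and the continuity of $P$ and~$\beta$.
By Lemma~\ref{l:renewal} and part~3 applied to $\Phi + \Xi$, the number~$1$ is an eigenvalue of $\cR(e^{-P(\Phi + \Xi)}, \Xi)$.
By the continuity of~$P$ we conclude that $P(\Phi + \Xi) = - \log z(\Xi)$, which is analytic.

\partn{5} \emph{Uniqueness.}
Let $\mu$ be an equilibrium state and let $\Xi$ be Lipschitz.
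For all~$s$ we have $P(\Phi + s \Xi) \ge P + s \int \Xi \, d\mu$, so $\int \Xi \, d\mu$ is the derivative of the left side at $s = 0$.
This determines~$\mu$.
\end{proof}

\section{Proofs of Theorems~\ref{t:characterization} and~\ref{t:criteria}}
\label{s:proofs}
Call a sequence $(\mu_n)$ in~$\cM$ \emph{maximizing} if $F_\Phi(\mu_n) \to P(\Phi)$.

\begin{lemm}
\label{l:tight}
Suppose that $\chi_{\mu_n} \to \chi_\mu$ for every maximizing sequence $(\mu_n)$ that converges to a measure~$\mu$.
Then $\Phi$ is tight.
\end{lemm}
\begin{proof}
Otherwise there are $c > 0$ and a maximizing sequence with $\int L_{1/n} \, d\mu_n > c$.
Along a subsequence, it converges to some~$\mu$.
Choose $\delta$ with $\int L_\delta \, d\mu < c$.
The function $L_\delta + \log |Df| = \log \max \{ |Df|, \delta \}$ is continuous, so along this subsequence $\int L_\delta \, d\mu_n \to \int L_\delta \, d\mu$.
This is impossible, since $L_\delta \ge L_{1/n}$ for large~$n$.
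\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:characterization}]
Property~(iii) for some~$p$ implies it for each smaller~$p$ such that $\Phi$ is in~$\cP_p$.
So (i) implies (iii) by Propositions~\ref{p:adapted} and~\ref{p:gap}.
Clearly (iii) implies~(ii).

Assume (ii), and let $\nu$ be an equilibrium state with $h_\nu > 0$.
Let $(\mu_n)$ be maximizing and $\Xi$ in~$\cP_p$.
Each accumulation point~$l$ of the bounded sequence $\int \Xi \, d\mu_n$ satisfies $P(\Phi + s\Xi) \ge P(\Phi) + s l$ for all~$s$, so it is equal to the derivative at $s = 0$.
This applies in particular to the constant sequence equal to~$\nu$, so
$$ \int \Xi \, d\mu_n \to \int \Xi \, d\nu. $$
Taking for~$\Xi$ the Lipschitz functions and $\log |Df|$, we see that $\mu_n \to \nu$ and $\chi_{\mu_n} \to \chi_\nu$.
By Lemma~\ref{l:tight}, $\Phi$ is tight.
If it were not hyperbolic, there would be a sequence with $\int \Phi \, d\mu_n \to P(\Phi)$.
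It would be maximizing, and taking $\Xi = \Phi$ would give $\int \Phi \, d\nu = P(\Phi)$, that is, $h_\nu = 0$.
This proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criteria}]
Cases~2 and~3 and the last assertion follow from Propositions~\ref{p:adapted} and~\ref{p:gap}.
In case~1, let $(\mu_n)$ be a maximizing sequence converging to~$\mu$.
The entropy is upper semicontinuous~\cite{MisSzl80}, and so is the Lyapunov exponent.
Since $t < 0$, if $\chi_{\mu_n}$ did not converge to~$\chi_\mu$, we would have $F_\Phi(\mu) > P(\Phi)$.
So $\Phi$ is tight by Lemma~\ref{l:tight}, and Theorem~\ref{t:characterization} applies.
\end{proof}

\appendix
\section{Hyperbolic potentials without equilibrium states}
\label{s:example}
This appendix contains the proof of Theorem~\ref{t:example}.
The map has $d$ affine branches, which define a Cantor set~$H$ of dimension~$1/r$, and one more branch.
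On this last branch the derivative is very small at the preimages of points close to~$H$, but it vanishes only at one endpoint.
The idea is borrowed from Whitney's construction of large sets of critical values~\cite{Whi35}.

Fix $r$ and~$t_0$.
Let $d$ be a large odd integer, and put $\xi := d^{-r}$.
In parts~1 and~3 the constants $c$ and~$C$ depend only on~$r$.

\partn{1} \emph{A regularized distance.}
For $0 \le i < d$, let $f$ map $I_i := [2i\xi, (2i+1)\xi]$ affinely onto $[0,1]$, preserving the orientation if and only if $i$ is even.
For large~$d$ these intervals lie in $[0, 1/2]$.
For a word~$w$ in the symbols $0, \ldots, d-1$, let $[w]$ be the interval of points of $[0,1]$ whose itinerary begins with~$w$.
Its length is $\xi^{|w|}$, and its distance to the other such intervals of the same depth is at least~$\xi^{|w|}$.
Let $H$ be the set of points having an infinite itinerary in these symbols.
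For a word~$w$, or a point of $H \setminus \{ 0 \}$, let $k(\cdot)$ be the number of initial zeros, and put $n(\cdot) := (k(\cdot) + 1)^2$.
For given $k$ and~$j$ there are at most $d^{j-k}$ words with $|w| = j$ and $k(w) = k$, so
\begin{equation}
\label{e:words}
\sum_{w : |w| \le n(w)} d^{-|w|} \le \sum_{k \ge 0} 2^{-k} \big( (k+1)^2 + 1 \big) = 14.
\end{equation}

Let $\Gamma$ be the compact subset of~$\R^2$ formed by the origin and the points $(x, \xi^{n(x)})$ with $x$ in $H \setminus \{ 0 \}$.
Put $\Delta_0(y) := \dist((y, 0), \Gamma)$.
Then $\dist(y, H) \le \Delta_0(y) \le y$ for $y \ge 0$.
If $w$ contains a nonzero symbol, then on~$[w]$
\begin{equation}
\label{e:leaf}
\Delta_0 \ge \xi^{n(w)},
\quad \text{and} \quad
\Delta_0 \le 2 \xi^{n(w)} \text{ if } |w| = n(w).
\end{equation}
For the first inequality, note that the points~$x$ of~$H$ with $k(x) \le k(w)$ have $\xi^{n(x)} \ge \xi^{n(w)}$, and that the others are at distance at least $\xi^{k(w)+1}$ from~$[w]$.
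For the second, use a point of $H \cap [w]$.

By the theorem on the regularized distance to a closed set~\cite[Chapter~VI, Theorem~2]{Ste70}, there is a $C^\infty$ function~$\Delta$ on $(0, +\infty)$ with
$$ c \Delta_0 \le \Delta \le \Delta_0
\quad \text{and} \quad
|D^j \Delta| \le C_j \Delta^{1-j} \text{ for } j \ge 1, $$
where the constants do not depend on~$\Gamma$.
The interval $(0,1]$ is covered by the sets $[w] \setminus \bigcup_i [wi]$ with $|w| < n(w)$, and the intervals~$[w]$ with $|w| = n(w)$.
A set of the first kind consists of at most $d$ intervals of length at most~$\xi^{|w|}$, which are disjoint from~$H$.
So the integral of $\Delta^{1/r - 1}$ over it is at most $C d \cdot d^{-|w|}$.
By~\eqref{e:leaf}, the integral over a set of the second kind is at most $C d^{-|w|}$.
By~\eqref{e:words}, for large~$d$ we have
$$ s_* := d^{-r} \int_0^1 \Delta^{1/r - 1} \, dy \le C d^{1-r} \le 1/4. $$

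\partn{2} \emph{The map.}
Let $\psi : [0, s_*] \to [0,1]$ be the inverse of $y \mapsto d^{-r} \int_0^y \Delta^{1/r - 1}$.
It is smooth on $(0, s_*]$, where $D^i \psi = G_i \circ \psi$ with $G_1 := d^r \Delta^{1 - 1/r}$ and $G_{i+1} := G_1 \, DG_i$.
By induction on~$i$, each derivative $D^j G_i$ is $O(\Delta^{1 - i/r - j})$.
The function $\varrho := (\Delta \circ \psi)^{1/r}$ has bounded derivative and tends to~$0$ at~$0$, and $D^i \psi = O(\varrho^{r - i})$.
Write $r = j + \alpha$ with $j$ an integer and $\alpha$ in $(0,1]$.
The derivatives of~$\psi$ of order at most~$j$ tend to~$0$ at~$0$, and $D^j \psi$ is H\"older continuous of exponent~$\alpha$.
Indeed, if $|x - x'|$ is less than a small multiple of~$\varrho(x)$, then $\varrho$ is comparable to~$\varrho(x)$ between $x$ and~$x'$, and we use $D^{j+1} \psi = O(\varrho^{\alpha - 1})$.
Otherwise $\varrho(x)$ and $\varrho(x')$ are $O(|x - x'|)$, and we use $D^j \psi = O(\varrho^\alpha)$.

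On $I_* := [1 - s_*, 1]$ put $f(x) := \psi(1 - x)$.
On this interval
\begin{equation}
\label{e:last branch}
|Df| = d^r (\Delta \circ f)^{1 - 1/r} \le d^r,
\end{equation}
and $Df$ vanishes only at~$1$.
The orientations of the $d + 1$ branches alternate, so we can extend~$f$ to a $C^r$ map of $I := [-1, 2]$ to itself as follows.
Each gap between two consecutive branches contains one critical point and is mapped into $(1,2)$ or $(-1,0)$.
The interval $(1, 2]$ is mapped into $(-1, 0)$ with $Df < 0$, and all the right derivatives at~$1$ vanish.
On $[-1, 0]$ the map is a diffeomorphism fixing the endpoints, with $Df \le d^r$ and with $f(x) < x$ in the interior.
Every point that leaves $[0,1]$ then converges to~$-1$.
Each orbit visits at most twice the set where $|Df| > d^r$, so $\Lambda(f) = r \log d$.

\partn{3} \emph{Returns to~$I_*$.}
Suppose $x$ is in~$I_*$, $f(x)$ is in~$[w]$, and $f^{j+1}(x)$ is in~$I_*$, where $j := |w| \ge 0$.
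As $H \subset [0, 1/2]$ and $I_* \subset [3/4, 1]$, we have $\dist(f(x), H) \ge \xi^j / 4$.
Together with~\eqref{e:leaf}, this gives $\Delta(f(x)) \ge c \, \xi^{\min \{ j, n(w) \}}$.
By~\eqref{e:last branch}, for large~$d$ we obtain
\begin{equation}
\label{e:return}
|Df^{j+1}(x)| \ge c \, d^{r + j + (r-1)(j - n(w))^+} \ge d^{j + 1 + (r-1)(j - n(w))^+}.
\end{equation}
If $j = n(w)$, then~\eqref{e:leaf} also gives
\begin{equation}
\label{e:slow return}
|Df^{j+1}(x)| \le 2 d^{r + j}.
\end{equation}
By~\eqref{e:return} and the expansion of the affine branches, each infinite itinerary in the symbols $0, \ldots, d-1, *$ corresponds to exactly one point.
So the points that never leave $[0,1]$ form a Cantor set on which $f$ is conjugate to the full shift on $d + 1$ symbols.
Its complement is the basin of~$-1$, so this Cantor set is~$J(f)$.
Thus $f$ is in~$\sE^r$, its critical set is finite, and $1$ is its only critical point in~$J(f)$.

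\partn{4} \emph{Hyperbolicity.}
An ergodic measure~$\mu$ in~$\cM$ with $\mu(I_*) = 0$ has $h_\mu \le \log d$ and $\chi_\mu = r \log d$.
One with $\mu(I_*) > 0$ has $\chi_\mu \ge \log d$, by~\eqref{e:return}.
For each~$k$, there are $(d-1) d^{(k+1)^2 - k - 1}$ words~$w$ with $k(w) = k$ and $|w| = (k+1)^2$.
Let $\mu_k$ in~$\cM$ be obtained by concatenating the corresponding blocks~$*w$ independently and uniformly.
Then $h_{\mu_k} \to \log d$, and by~\eqref{e:slow return} we have $\chi_{\mu_k} \to \log d$.
So for every $t \ge 0$,
$$ \beta(\Phi_t) = -t \log d
\quad \text{and} \quad
P(\Phi_t) \ge (1 - t) \log d, $$
and $\Phi_t$ is hyperbolic.

\partn{5} \emph{Absence of equilibrium states.}
Take $d > 16$ such that $d^{t_0 (r-1)} \ge 2$, and let $t \ge t_0$.
We claim that every ergodic~$\mu$ in~$\cM$ satisfies $F_{\Phi_t}(\mu) < (1 - t) \log d$.
If $\mu(I_*) = 0$, this follows from $r > 1$.
Otherwise, let $q_w$ be the conditional probability that a point of~$I_*$ follows the word~$w$ before its first return to~$I_*$.
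These events form a generating partition for the first return map.
By Kac's formula $\sum_w q_w (|w| + 1) = 1/\mu(I_*)$, so this partition has finite entropy.
Put
$$ e_w := d^{-|w| - 1 - t(r-1)(|w| - n(w))^+}. $$
Abramov's formula, \eqref{e:return}, and Jensen's inequality give
$$ \frac{F_{\Phi_t}(\mu) - (1 - t) \log d}{\mu(I_*)}
\le
\sum_w q_w \log \frac{e_w}{q_w}
\le
\log \sum_w e_w. $$
By~\eqref{e:words}, the words with $|w| \le n(w)$ contribute at most $14/d$ to the last sum.
The others contribute at most $d^{-1} \sum_{k \ge 0} 2^{-k} \sum_{i \ge 1} 2^{-i} = 2/d$.
So this sum is less than~$1$, and the claim follows.

By the ergodic decomposition, the same strict inequality holds for every $\mu$ in~$\cM$.
With part~4, this shows that for $t \ge t_0$ we have $P(\Phi_t) = (1 - t) \log d = \beta(\Phi_t) + \Lambda(f)/r$, and that the supremum defining the pressure is not attained.
Finally, if $t \mapsto P(\Phi_t)$ were real analytic on $(0, +\infty)$, then by continuity we would have $P(\Phi_0) = \log d$.
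But $P(\Phi_0) = \log(d+1)$.
This completes the proof of Theorem~\ref{t:example}.

\end{document}
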